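\documentclass[aps,prd,nofootinbib,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\met}{E_T^{\rm miss}}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\gm}[1]{[\![\,#1\,]\!]}

\begin{document}

\title{Confronting Gamma-Ray Lines with LHC Data beyond the Effective Theory:\\
a Dispersive Bound on Dark Matter Annihilation to Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an upper bound on $\chi\bar\chi\to\gamma\gamma$ and $\gamma Z$ from
$\gamma+\met$ data which does not treat the dark matter coupling as a contact
interaction. The dark sector couples locally to the electroweak field strengths
and may contain any mediators above a scale $M$. Below $M$ it enters only through
a phase. Existing mediator-independent limits discard all events above $M$. We
show that analyticity forces such events to exist. For light dark matter, flat
acceptance and negligible phase, the rate is at least $16$ (scalars) or $1024/9$
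(fermions) times the truncated prediction, and both constants are optimal. For
the ATLAS Run 2 search and $M=50$--$500$ GeV, we estimate line limits for light
Dirac dark matter which are 80 to 8 times stronger than truncation gives. They
hold for any ratio of the hypercharge and $SU(2)$ couplings.
\end{abstract}

\maketitle

\subsection{Introduction}

Dark matter has so far been detected only through gravity~\cite{review}. A
monochromatic photon line from its annihilation would be among the clearest
signs of a particle origin. The feature reported near 130 GeV in Fermi-LAT
data~\cite{weniger} was not confirmed with more exposure~\cite{fermi}. What
laboratory data imply for such a line, independently of the halo, remains a
useful question at any mass.

Colliders address it through events in which a photon recoils against an
invisible pair. Nelson {\it et al.}~\cite{nelson} made the comparison using
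contact operators which couple two dark matter particles to two electroweak
field strengths~\cite{rayleigh,rtw}. They found that 7 TeV ATLAS data excluded
a 130 GeV line mainly where the hypercharge and $SU(2)$ amplitudes cancel. The
analysis has since been refined and updated~\cite{chh,kpz}. For the fermionic
operator CMS now finds $\Lambda>940$ GeV~\cite{cms}, and the scalar operator has
been confronted with the full ATLAS Run 2 sample~\cite{atlas} by Barducci
{\it et al.}~\cite{barducci}.

These limits use a constant coupling up to pair masses of a TeV or more, whereas
annihilation takes place at threshold. A mediator between the two scales
invalidates the comparison. The standard remedy is to keep only the events below
a cutoff $M$~\cite{busoni,rwz}. The signal above $M$ is set to zero, on the
grounds that the effective theory cannot predict it, and most of the sensitivity
is lost when $M$ is a few hundred GeV.

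In this paper we show that the signal above $M$ has a calculable minimum. The
production amplitude is an analytic function of the pair mass, and such a
function cannot be large at threshold and small everywhere above $M$. We find
the optimal inequality which expresses this fact. We then convert it into limits
on the line rates, Eqs.~(\ref{eq:bF}) and~(\ref{eq:bS}), which include all
higher-derivative corrections to the dark matter coupling.

Several of our tools are borrowed. Dark-sector rates have been written in terms
of spectral densities in, for example, Ref.~\cite{contino}. Bounds on a form
factor from an integral of its modulus go back to Meiman and
Okubo~\cite{meiman}, and the removal of the elastic phase follows
Caprini~\cite{caprini,abbas}. Analyticity has recently been used to bound dark
matter self-scattering~\cite{zhou}. To our knowledge, the closed-form optimum in
Eq.~(\ref{eq:main}), the resulting factors over truncation, and the collider
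bound on the line rate are new.

\subsection{Model}

We couple the $U(1)$ and $SU(2)$ field strengths to Hermitian, gauge-singlet,
spin-zero operators of an otherwise unspecified dark sector:
\begin{equation}
\mathcal L=\tfrac14\,\mathcal O_1\,B_{\mu\nu}B^{\mu\nu}
+\tfrac14\,\mathcal O_2\,W^a_{\mu\nu}W^{a\,\mu\nu}.
\label{eq:L}
\end{equation}
Every result below also holds if one field strength in each term is replaced by
its dual, $\tilde B_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}B^{\rho\sigma}$.
We take one of the two structures at a time, and work to leading order in
Eq.~(\ref{eq:L}) and to all orders in the dark couplings. The choices
$\mathcal O_i=4k_i\bar\phi\phi/\Lambda^2$ and
$\mathcal O_i=4k_i\bar\chi i\gamma^5\chi/\Lambda^3$ give the operators of
Ref.~\cite{nelson} which annihilate in the $s$ wave. In general $\mathcal O_i$
may also contain mediator fields or composite operators.

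The terms involving a photon are
$\frac14\mathcal O_\gamma A_{\mu\nu}A^{\mu\nu}+\frac12\mathcal O_Z A_{\mu\nu}Z^{\mu\nu}$,
where
\begin{equation}
\mathcal O_\gamma=c_w^2\mathcal O_1+s_w^2\mathcal O_2,\qquad
\mathcal O_Z=s_wc_w(\mathcal O_2-\mathcal O_1),
\end{equation}
and $s_w^2=1-c_w^2=0.231$. For a complex scalar or Dirac fermion of mass $m$,
produced in a pair of squared mass $s$, we define form factors ($V=\gamma,Z$)
\begin{equation}
\langle\phi\bar\phi|\mathcal O_V|0\rangle=F_V(s),\qquad
\langle\chi\bar\chi|\mathcal O_V|0\rangle=\bar u\,[\,i\gamma^5F_V(s)+F'_V(s)\,]\,v .
\end{equation}
The term $F'_V$ does not annihilate at threshold and does not interfere with
$F_V$ in the spin sum. It can only add collider events, so we drop it. The pair
then contributes
\begin{equation}
\rho_V(s)=Ns^r\beta\,|F_V(s)|^2,\qquad \beta=\sqrt{1-4m^2/s},
\label{eq:rho}
\end{equation}
to the spectral density of $\mathcal O_V$. Here $(N,r)=(1/16\pi^2,0)$ for the
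scalar and $(1/8\pi^2,1)$ for the fermion. For a real scalar or Majorana
fermion, $N$ is halved and our line limits are doubled.

Choose a scale $M>2m$ and write
\begin{equation}
x=s-4m^2,\qquad \Delta^2=M^2-4m^2 .
\end{equation}
We call $4m^2<s<M^2$ the window. In place of a constant $F_V$, we assume the
following for each form factor.
\begin{itemize}
\item[(A)] $F$ is analytic and polynomially bounded in the plane cut along
$s\ge4m^2$. It is real for $s<4m^2$ and continuous up to the window, including
threshold. In particular, $\mathcal O_V$ creates no state lighter than $2m$.
\item[(B)] In the window $F(s+i0)e^{-i\delta}$ is real. With
$x=\Delta^2\sin^2\varphi$, the phase has an expansion
$\delta=\sum_{l\ge0}d_l\sin(2l+1)\varphi$ with $\sum|d_l|<\infty$.
\end{itemize}
The second condition is a smoothness requirement which defines $\delta$. If
elastic rescattering is the only channel open in the window, $\delta$ is the
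$s$-wave dark matter phase shift~\cite{watson}. The modulus of $F$ need not be
constant in the window, and any resonances or continua may lie above it.

The phase is carried by the Omn\`es-type function~\cite{watson,caprini}
\begin{equation}
\Omega(s)=\exp\sum_l d_l\,\zeta^{2l+1},\qquad
\zeta=\frac{\sqrt{M^2-s}-\sqrt{4m^2-s}}{\Delta}.
\end{equation}
Since $|\zeta|\le1$ in the cut plane, $\Omega$ and $1/\Omega$ are analytic and
bounded there. On the upper edge of the window $\zeta=e^{i\varphi}$, so $\Omega$
has phase $\delta$. For $s>M^2$, $\zeta$ is imaginary and $|\Omega|=1$. Our
bounds depend on the dynamics only through one of the two numbers
\begin{equation}
S_0=\Omega(4m^2)^2=\exp\left[\frac4\pi\int_0^{\pi/2}\frac{\delta\,d\varphi}{\sin\varphi}\right],
\qquad S=S_0\max_{\rm window}|\Omega|^{-2}.
\label{eq:S}
\end{equation}
Both are at most $\exp(4\sum|d_l|)$. They are close to one when the dark matter
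is weakly coupled below $M$ and the mediators lie above it. They equal one for
the real amplitudes used in effective-theory analyses. Some factor of this kind
is unavoidable, because a resonance tuned to threshold can make $|F(4m^2)|$
arbitrarily large at fixed collider rate.

A collider cannot constrain arbitrarily large $s$, and there we use unitarity.
The photon vertex, summed over polarizations and multiplied by the two-photon
phase space, gives $(s^2/2)/16\pi$. The corresponding dark factor is
$2\pi\rho_\gamma$. Their product, $s^2\rho_\gamma/16$, is the squared $J=0$
$S$-matrix element for $\gamma\gamma\to\chi\bar\chi$. For $\gamma Z$ one finds
$(1-m_Z^2/s)^3s^2\rho_Z/8$. Our last assumption is therefore
\begin{itemize}
\item[(C)] $\rho_V(s)\le16/s^2$ for $s>s_1=(2\ {\rm TeV})^2$.
\end{itemize}
Only a rapidly convergent integral of (C) enters the collider limits.

\subsection{Experimental Search}

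We use the ATLAS search in 139 fb$^{-1}$ of $pp$ collisions at 13
TeV~\cite{atlas}. The main requirements of its hardest signal region are:
\begin{itemize}
\item an isolated photon with $E_T>150$ GeV and $|\eta|<2.37$, outside the
calorimeter transition region;
\item $\met>375$ GeV, separated in azimuth from the photon and any jet by more
than 0.4;
\item at most one jet with $p_T>30$ GeV, and no leptons.
\end{itemize}
No excess was seen, and the visible cross section is below
$\sigma_{95}\simeq0.5$ fb at 95\% confidence level.

Reference~\cite{barducci} recast this region at parton level for a real scalar
with $\mathcal L=\tilde C\phi^2B_{\mu\nu}B^{\mu\nu}$. Its limits are listed in
Table~\ref{tab:fit}. The same work found that showering and detector effects
reduce the acceptance by a factor of about 1.5. These published numbers are our
only collider input.

\begin{table}[h]
\begin{tabular}{l|cccccc}
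\hline\hline
$m$ [GeV] & 50 & 100 & 500 & 1000 & 1200 & 1500\\
\hline
Ref.~\cite{barducci} & 842 & 808 & 534 & 307 & 255 & 178\\
Eq.~(\ref{eq:fit}) & 841 & 813 & 516 & 310 & 265 & 216\\
\hline\hline
\end{tabular}
\caption{\label{tab:fit}Published lower limits on $\tilde C^{-1/2}$ in GeV, and
the values given by our two-parameter response function.}
\end{table}

\subsection{Signal Rate and Limits}

\subsubsection{The rate for arbitrary couplings}

Consider $q\bar q\to\gamma^*/Z^*\to\gamma\chi\bar\chi$ at partonic energy $Q$.
The polarization sum of the squared vertex is $(Q^2-s)^2/4$ times the projector
transverse to the photon direction. Contracting with the quark current gives
\begin{equation}
\frac{d^2\hat\sigma}{ds\,d\cos\theta}=\frac{\alpha}{384}(1+\cos^2\theta)
\Big(1-\frac{s}{Q^2}\Big)^3Ns^r\beta\sum_{h=L,R}|A_h|^2,\qquad
A_h=e_qF_\gamma+\frac{g_hP}{s_wc_w}F_Z .
\label{eq:rate}
\end{equation}
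Here $e_q$ is the quark charge, $g_L=T_3-e_qs_w^2$, $g_R=-e_qs_w^2$, and
$P=Q^2/(Q^2-m_Z^2)$. At Born level the selection implies $Q>750$ GeV, so that
$1<P<1.016$. The acceptance depends on $s$, $Q$ and the photon momentum, but not
on the form factors.

Because $|g_L-g_R|=1/2$, photon and $Z$ exchange cannot cancel for both
chiralities. The combination $g_RA_L-g_LA_R$ contains only $F_\gamma$, and
$A_L-A_R$ contains only $F_Z$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\sum_h|A_h|^2\ge\frac{e_q^2\,|F_\gamma|^2}{4(g_L^2+g_R^2)},\qquad
\sum_h|A_h|^2\ge\frac{|F_Z|^2}{8s_w^2c_w^2}.
\end{equation}
The first coefficient is 0.775 for up-type and 0.150 for down-type quarks. The
second is 0.704. For a pure hypercharge coupling, $F_Z=-(s_w/c_w)F_\gamma$, and
the sum is at most $0.802|F_\gamma|^2$ (up) or $0.241|F_\gamma|^2$ (down). The
smallest ratio is $0.150/0.241>0.62$.

Define the response $K(s)$ by $\sigma_{\rm vis}=\int ds\,K\rho_\gamma$ for the
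pure hypercharge coupling. For arbitrary $\mathcal O_1$ and $\mathcal O_2$, and
for any flavor composition of the proton, we have shown that
\begin{equation}
\sigma_{\rm vis}\ge0.62\int_{4m^2}^\infty ds\,K(s)\,\rho_V(s),\qquad V=\gamma,Z .
\label{eq:floor}
\end{equation}
Other dark final states add to the left side. No scan over $k_1$ and $k_2$ is
needed.

The function $K$ is the same for all spins and masses, so it can be calibrated
on Table~\ref{tab:fit}. We write $K=K(0)\hat K$ with $\hat K=(1+s/\mu^2)^{-3}$.
The model of Ref.~\cite{barducci} has $F_\gamma=8c_w^2\tilde C$ and
$N=1/32\pi^2$. Integrating over $s$ gives the limit
\begin{equation}
\tilde C^{-1/2}=\Lambda_0\left[\frac{3-z^2}{2}-\frac{(1-z^2)(3+z^2)}{2z}\,{\rm artanh}\,z\right]^{1/4},
\qquad z^2=\frac{\mu^2}{\mu^2+4m^2},
\label{eq:fit}
\end{equation}
where $\Lambda_0^4=c_w^4\mu^2K(0)/\pi^2\sigma_{95}$. The values $\mu^2=0.85$
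TeV$^2$ and $\Lambda_0=855$ GeV reproduce the published limits within 4\% up to
$m=1.2$ TeV. They give $\sigma_{95}/K(0)=0.095$ TeV$^{-2}$. The parametrization
is too large at the highest masses, so we use it as a response only for $s<s_1$.

Including the detector factor and Eq.~(\ref{eq:floor}), the data imply
$\int^{s_1}ds\,\hat K\rho_V\le g_0^2$, where
$g_0^2=0.095\times1.5/0.62=0.23$ TeV$^{-2}$. By (C), the rest of the integral is
at most $4\mu^6/s_1^4=0.01$ TeV$^{-2}$. Hence
\begin{equation}
\int_{4m^2}^\infty ds\,\hat K(s)\,\rho_V(s)\le\bar g^2,\qquad
\bar g^2\simeq0.24\ {\rm TeV}^{-2}.
\label{eq:data}
\end{equation}
The table tests integrals of $K$ and not its pointwise values, so the numerical
inputs to Eq.~(\ref{eq:data}) are estimates. The argument which follows is exact,
and applies to any nonincreasing $\hat K$.

\subsubsection{The minimum signal allowed by analyticity}

For a positive function $w$, define the geometric mean above the cutoff,
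\begin{equation}
\gm{w}=\exp\int_{M^2}^\infty d\omega\,\ln w,\qquad
d\omega=\frac{\Delta\,ds}{\pi x\sqrt{s-M^2}},\qquad \int d\omega=1 .
\end{equation}
The variable $u=\sqrt{M^2-s}$ maps the plane cut along $s\ge M^2$ onto
${\rm Re}\,u>0$, and $d\omega$ is the Poisson measure for the threshold point
$u=\Delta$. For $s'\le M^2$ we have $s-s'=|u+\sqrt{M^2-s'}|^2$ on the cut, so the
Poisson formula gives
\begin{equation}
\gm{s-s'}=\big(\Delta+\sqrt{M^2-s'}\big)^2 .
\label{eq:gm}
\end{equation}

Our central result is the following. Let $F$ satisfy (A) and (B), let
$0\le n\le1$, and let $w>0$ be nonincreasing on $s>4m^2$ with $\gm{w}>0$. Then
\begin{equation}
\boxed{\ \int_{4m^2}^\infty ds\,x^n\,w\,|F|^2\ \ge\
\frac{C_n}{S}\,\Delta^{2n+2}\,\gm{w}\,|F(4m^2)|^2,\qquad
C_n=4^{n+1}\pi\,(n+1)\frac{\Gamma(n+1)^2}{\Gamma(n+\frac32)^2}.\ }
\label{eq:main}
\end{equation}
In particular $C_0=16$, $C_{1/2}=3\pi^2$ and $C_1=512/9$. For constant $w$ and
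$\delta=0$, no larger constant is possible. We use units with $\Delta=1$, and
prove this in four steps.

{\it 1. Removing the weight and the phase.} Let
\begin{equation}
E(s)=\exp\left[\frac{u}{2\pi}\int_{M^2}^\infty
\frac{ds'\,\ln w(s')}{(s'-s)\sqrt{s'-M^2}}\right].
\end{equation}
This is the outer function of $w$~\cite{duren}. It is analytic off $s\ge M^2$
and real for $s<M^2$, and $\ln|E|^2$ is the Poisson integral of $\ln w$. Thus
$|E|^2=w$ almost everywhere on the cut, $E(4m^2)^2=\gm{w}$, and
$|E|^2\le w(M^2)$ everywhere. Since $w$ is nonincreasing, $|E|^2\le w$ in the
window as well.

Now define
\begin{equation}
G(x)=\frac{F\,E}{\Omega\,(1+\epsilon u)^L},\qquad\epsilon>0 .
\end{equation}
By (B), $G$ is real on both edges of the window, and by the reflection principle
it is analytic across it. The point $x=0$ is a removable singularity because $G$
is bounded there. So $G$ is analytic off $x\ge1$ and real for $x<1$. By (A) we
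can choose $L$ such that $|G|\le{\rm const}\times(1+|x|)^{-2}$.

Since $|1+\epsilon u|\ge1$, the left side of Eq.~(\ref{eq:main}) is at least
$I\min_{\rm window}|\Omega|^2$, where
\begin{equation}
I=\int_0^\infty dx\,x^n|G(x+i0)|^2 .
\end{equation}
This uses $\min_{\rm window}|\Omega|\le1$, which holds because $|\Omega(M^2)|=1$.
As $\epsilon\to0$, $G(0)^2\to\gm{w}|F(4m^2)|^2/S_0$. It therefore suffices to
prove $I\ge C_nG(0)^2$.

{\it 2. Mellin transform.} For $0<{\rm Re}\,j<2$, let
$\Phi(j)=\int_0^\infty dy\,y^{j-1}G(-y)$. Rotating the contour onto either edge
of the positive axis gives
\begin{equation}
\int_0^\infty dx\,x^{j-1}G(x\pm i0)=e^{\pm i\pi j}\,\Phi(j).
\label{eq:rot}
\end{equation}
The difference of these two relations is
\begin{equation}
f(j)\equiv\int_1^\infty dx\,x^{j-1}\,{\rm Im}\,G(x+i0)=\sin(\pi j)\,\Phi(j).
\end{equation}
The integral starts at $x=1$, so $f$ is analytic for all ${\rm Re}\,j<2$. It
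satisfies $f(1)=0$. It also satisfies $f(0)=\pi G(0)$, because
$\Phi\simeq G(0)/j$ at small $j$.

Set $a=(n+1)/2$. Parseval's theorem applied to Eq.~(\ref{eq:rot}) gives
$I=\int\frac{d\xi}{2\pi}e^{\mp2\pi\xi}|\Phi(a+i\xi)|^2$ for either sign.
Averaging over the two signs,
\begin{equation}
I=\int_{-\infty}^\infty\frac{d\xi}{2\pi}\,
\frac{\cosh2\pi\xi}{|\sin\pi(a+i\xi)|^2}\,|f(a+i\xi)|^2 .
\label{eq:pars}
\end{equation}

{\it 3. Wiener--Hopf factorization.} By the reflection formula for $\Gamma$, the
weight in Eq.~(\ref{eq:pars}) equals $|R(-i\xi)|^2$, where
\begin{equation}
R(p)=\sqrt2\,\frac{\Gamma(a+p)\,\Gamma(1-a+p)}{\Gamma(\frac14+p)\,\Gamma(\frac34+p)} .
\end{equation}
By Stirling's formula, $R\to\sqrt2$ at large $|p|$ in ${\rm Re}\,p\ge0$. Its only
possible singularity in that half plane is a simple pole at $p=0$ when $a=1$.

The function $f(a-p)$ is the Laplace transform of the square-integrable function
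$e^{at}\,{\rm Im}\,G(e^t+i0)$ on $t>0$. It therefore belongs to the Hardy space
$H^2$ of the right half plane~\cite{duren}. So does $\Psi(p)=R(p)f(a-p)$, since
the pole at $a=1$ is canceled by $f(1)=0$. Equation~(\ref{eq:pars}) now reads
$I=\int\frac{d\xi}{2\pi}|\Psi(i\xi)|^2$. Cauchy's formula and the
Cauchy--Schwarz inequality give
\begin{equation}
|\Psi(a)|^2=\left|\int\frac{d\xi}{2\pi}\frac{\Psi(i\xi)}{a-i\xi}\right|^2\le\frac{I}{2a}.
\label{eq:cs}
\end{equation}
The duplication formula gives
$\Psi(a)=\pi G(0)R(a)=\sqrt\pi\,4^a\,G(0)\,\Gamma(2a)/\Gamma(2a+\frac12)$.
Inserting this in Eq.~(\ref{eq:cs}) yields $I\ge C_nG(0)^2$, which proves
Eq.~(\ref{eq:main}).

{\it 4. Optimality.} Equality holds in Eq.~(\ref{eq:cs}) when
$\Psi\propto1/(a+p)$, that is, when
\begin{equation}
\Phi(j)\propto\frac{\Gamma(j)\,\Gamma(a+\frac14-j)\,\Gamma(a+\frac34-j)}{\Gamma(2a+1-j)} .
\end{equation}
This is the Mellin transform of
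\begin{equation}
G_*(x)={}_2F_1\big(\tfrac n2+\tfrac34,\ \tfrac n2+\tfrac54;\ n+2;\ x\big).
\end{equation}
This function has $G_*(0)=1$, a logarithmic singularity at $x=1$, and falls as
$|x|^{-a-1/4}$. Steps 2 and 3 apply to it with ${\rm Re}\,j<a+\frac14$, so it has
$I=C_n$. The shift $u\to u+\epsilon$ removes the singularity and gives functions
satisfying (A) and (B) with $\delta=0$. Their ratio $I/G(0)^2$ tends to $C_n$ by
dominated convergence. This completes the proof.

A slightly weaker form is convenient when the phase is large. It is the
classical bound of Refs.~\cite{meiman,caprini}, evaluated at threshold.
Jensen's inequality for the polynomially bounded function $F/\Omega$
reads~\cite{duren}
\begin{equation}
|F(4m^2)|^2\le S_0\,\gm{|F|^2}.
\label{eq:jensen}
\end{equation}
Write $ds=(\pi/\Delta)\,x\sqrt{s-M^2}\,d\omega$, and bound the arithmetic mean
from below by the geometric mean. Equations~(\ref{eq:gm}) and~(\ref{eq:jensen})
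then show that events above $M$ alone satisfy Eq.~(\ref{eq:main}) with
\begin{equation}
C_n/S\ \to\ 4^{n+1}\pi/S_0 .
\label{eq:weak}
\end{equation}

\subsubsection{Comparison with truncation}

For a flat weight, a constant form factor truncated at $M$ gives
$\Delta^{2n+2}|F(4m^2)|^2/(n+1)$. Neglecting the dark matter mass, the weight in
Eq.~(\ref{eq:rho}) has $n=r$. Equation~(\ref{eq:main}) then gives
\begin{equation}
\frac{\sigma_{\rm true}}{\sigma_{\rm truncated}}\ \ge\ \frac1S\times
\begin{cases}16&\text{(scalar)},\\[2pt] 1024/9\simeq114&\text{(fermion)}.\end{cases}
\end{equation}
At least a factor of $4\pi/S_0$ or $32\pi/S_0$ comes from the discarded events.

The gain survives sizable rescattering. Suppose the phase grows no faster than
$\delta_0\,x/\Delta^2$. Equation~(\ref{eq:S}) then gives
$S_0\le e^{4\delta_0/\pi}$. Even for $\delta_0=\pi/2$, where elastic scattering
saturates unitarity at the cutoff, the fermionic rate exceeds the truncated one
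by at least $32\pi/e^2\simeq13.6$.

\subsection{Gamma-Ray Lines from the Form Factors}

\subsubsection{Line Rates}

Annihilation in the halo probes the form factors at threshold. The polarization
sums are $s^2/2$ for $\gamma\gamma$ and $(s-m_Z^2)^2/2$ for $\gamma Z$, which
give\footnote{For constant form factors, the $\gamma\gamma$ rates agree with
those quoted in Ref.~\cite{nelson} for B1,2 and C5,6. The $\gamma Z$ rates quoted
there for these operators are $3/4$ of ours, and the C7,8 rates are twice ours.
With our normalization of the dual tensor, the two structures give equal rates.}
\begin{align}
\sv^{\gamma\gamma}_\phi&=\frac{m^2}{8\pi}|F_\gamma(4m^2)|^2,\qquad
\sv^{\gamma\gamma}_\chi=\frac{m^4}{4\pi}|F_\gamma(4m^2)|^2,\label{eq:sv}\\
\sv^{\gamma Z}&=2\Big(1-\frac{m_Z^2}{4m^2}\Big)^3\,
\sv^{\gamma\gamma}\Big|_{F_\gamma\to F_Z}\qquad(2m>m_Z).\label{eq:svz}
\end{align}

\subsubsection{Collider Bounds and Fermi-LAT}

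We now apply Eq.~(\ref{eq:main}) to Eq.~(\ref{eq:data}). For the fermion,
$s\beta=x\sqrt{s/x}$, so we take $n=1$ and $w=\hat K\sqrt{s/x}$. For the scalar,
$\beta=\sqrt{x/s}$, so we take $n=1/2$ and $w=\hat K/\sqrt s$. Both weights are
nonincreasing. Equation~(\ref{eq:gm}) gives $\gm{x}=4\Delta^2$,
$\gm{s}=(\Delta+M)^2$ and
\begin{equation}
\kappa\equiv\gm{\hat K}=\left(\frac{\mu}{\Delta+\sqrt{M^2+\mu^2}}\right)^6 .
\end{equation}
With Eq.~(\ref{eq:sv}), we obtain for every $m<M/2$
\begin{align}
\sv^{\gamma\gamma}_\chi&\le\frac{9\pi}{128}\,\frac{S\,\bar g^2}{\kappa}\,
\frac{m^4}{\Delta^3(\Delta+M)},\label{eq:bF}\\
\sv^{\gamma\gamma}_\phi&\le\frac{2}{3\pi}\,\frac{S\,\bar g^2}{\kappa}\,
\frac{m^2(\Delta+M)}{\Delta^3}.\label{eq:bS}
\end{align}
Since Eq.~(\ref{eq:data}) also holds for $V=Z$, the $\gamma Z$ rates obey the same
bounds multiplied by $2(1-m_Z^2/4m^2)^3$. These limits hold for any ratio of
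$\mathcal O_1$ to $\mathcal O_2$ and any spectrum above $M$.

Table~\ref{tab:lim} compares them with truncation, using the same data, response
and factor 0.62. For $m\ll M$, a constant form factor restricted to $s<M^2$ gives
\begin{equation}
\sv^{\gamma\gamma}_\chi\le4\pi g_0^2\,\frac{m^4}{M^4}\Big(1+\frac{M^2}{\mu^2}\Big)^2,\qquad
\sv^{\gamma\gamma}_\phi\le\frac{4\pi g_0^2\,m^2}{\mu^2\,[1-(1+M^2/\mu^2)^{-2}]}.
\label{eq:trunc}
\end{equation}
Cutting on the pair mass is the most favorable form of truncation. The cut $Q<M$
of Ref.~\cite{rwz}, which also protects against structure in the gauge-boson
vertex, leaves no events in this signal region for $M<750$ GeV.

\begin{table}[h]
\begin{tabular}{r|c|cc|cc|cc}
\hline\hline
 & & \multicolumn{2}{c|}{$\sv^{\gamma\gamma}_\chi$ [$10^{-34}$ cm$^3$/s]}
 & \multicolumn{2}{c|}{$\Lambda$ [GeV]}
 & \multicolumn{2}{c}{$\sv^{\gamma\gamma}_\phi$ [$10^{-28}$ cm$^3$/s]}\\
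$M$ [GeV] & $\kappa$ & truncated & Eq.~(\ref{eq:bF}) & truncated & Eq.~(\ref{eq:bF})
 & truncated & Eq.~(\ref{eq:bS})\\
\hline
50  & 0.72  & 54000 & 690 & 120 & 250 & 68   & 6.6\\
100 & 0.52  & 3500  & 59  & 190 & 370 & 17   & 2.3\\
200 & 0.27  & 230   & 7.0 & 290 & 530 & 4.5  & 1.1\\
300 & 0.15  & 51    & 2.6 & 380 & 620 & 2.2  & 0.90\\
500 & 0.044 & 9.1   & 1.1 & 500 & 720 & 0.99 & 1.1\\
\hline\hline
\end{tabular}
\caption{\label{tab:lim}Estimated 95\% confidence level limits for $m=1$ GeV and
$S=1$. Our limits on $\sv$ are proportional to $S$. For $m\ll M$ the rates scale
as $m^4$ (fermion) and $m^2$ (scalar). The lower limits on $\Lambda$ are for the
fermion, with $|F_\gamma(4m^2)|=4/\Lambda^3$.}
\end{table}

For fermions, the limit improves on truncation by a factor of about 80 at
$M=50$ GeV and 8 at $M=500$ GeV. Without any cutoff, the same inputs give
$\Lambda>830$ GeV. Most of this reach is therefore retained for mediators as
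light as 500 GeV. Near $m=1$ GeV the Fermi-LAT limits are of order $10^{-30}$
cm$^3$/s, depending on the halo profile~\cite{fermi}. The collider bound is two
to four orders of magnitude stronger for $M=100$--$500$ GeV. For scalars the gain
over truncation reaches a factor of 10, but the telescope remains more sensitive
at this mass.

If the lightest new state is heavier than the tabulated $M$, the bounds still
apply, with $S$ evaluated for the smaller window. For heavy states a stronger
bound is available if $\rho_\gamma\le16/s^2$ holds for all $s>M^2$. Inserting
this in Eq.~(\ref{eq:jensen}), with $\gm{\beta}=2\Delta/(\Delta+M)$, gives
\begin{equation}
\sv^{\gamma\gamma}\le\frac{16\pi\,S_0\,m^{2+2r}}{\Delta\,(\Delta+M)^{3+2r}}.
\label{eq:unit}
\end{equation}
For light fermions and $S_0=1$, this is 64 times stronger than imposing
unitarity on the contact operator at $s=M^2$. It surpasses our untruncated
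collider limit for $M\gtrsim0.86$ TeV. For light scalars with
$0.5\lesssim M\lesssim1.1$ TeV, we do not improve on Eq.~(\ref{eq:trunc}). That
limit is stronger there, by less than a factor of two, but it assumes a constant
form factor throughout the window.

Finally, we return to the benchmark of Ref.~\cite{nelson}, a Dirac fermion with
$m=130$ GeV and $\sv^{\gamma\gamma}=10^{-27}$ cm$^3$/s, taking $S=S_0=1$. For
$M=750$ GeV, Eq.~(\ref{eq:bF}) gives $2.6\times10^{-26}$ cm$^3$/s, so it does not
exclude the benchmark for generic couplings. The same bound on $F_Z$ excludes it
when $|F_Z/F_\gamma|\gtrsim5$ at threshold. This is the mediator-independent
version of the excluded region around $k_1c_w^2+k_2s_w^2=0$. In addition,
Eq.~(\ref{eq:unit}) shows that such a line requires $M\lesssim1.3$ TeV for any
$k_1$ and $k_2$.

\subsection{Conclusions}

We have bounded the $\gamma\gamma$ and $\gamma Z$ line rates of scalar and
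fermionic dark matter with $\gamma+\met$ data, without assuming a contact
interaction in the dark sector. Analyticity requires a signal above the cutoff.
For light dark matter with flat acceptance and negligible phase, the total rate
is at least 16 or $1024/9$ times the truncated prediction. With the ATLAS
response, the fermionic line limits improve on truncation by factors of 8 to 80
for cutoffs between 500 and 50 GeV. The axial coupling of the $Z$ prevents any
choice of $k_1$ and $k_2$ from hiding the signal.

The result has definite limits. The vertex in Eq.~(\ref{eq:L}) must remain local
at the few-TeV energies of the search, so models with light charged messengers
are not covered. A resonance near threshold weakens the bound through $S$. The
constants are optimal among analytic form factors, but we have not constructed a
field theory which attains them. Our numbers rest on a parametrization of
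published limits. They do not raise the untruncated contact-operator limit of
Ref.~\cite{cms}, and their value lies in holding where that limit does not apply.

The only experimental input the bound needs is the response $K(s)$, which is the
visible cross section for a photon and an invisible scalar of mass $\sqrt s$ at
unit coupling. If the collaborations tabulated it, Eq.~(\ref{eq:main}) would
turn each future search directly into a mediator-independent limit on gamma-ray
lines.

\begin{thebibliography}{99}

\bibitem{review} G.~Bertone, D.~Hooper and J.~Silk, Phys.\ Rept.\ {\bf 405}, 279 (2005).

\bibitem{weniger} C.~Weniger, JCAP {\bf 1208}, 007 (2012) [arXiv:1204.2797].

\bibitem{fermi} M.~Ackermann {\it et al.} [Fermi-LAT Collaboration], Phys.\ Rev.\ D {\bf 91}, 122002 (2015) [arXiv:1506.00013].

\bibitem{nelson} A.~Nelson, L.~M.~Carpenter, R.~Cotta, A.~Johnstone and D.~Whiteson, arXiv:1307.5064.

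\bibitem{rayleigh} N.~Weiner and I.~Yavin, Phys.\ Rev.\ D {\bf 86}, 075021 (2012) [arXiv:1206.2910].

\bibitem{rtw} A.~Rajaraman, T.~M.~P.~Tait and A.~M.~Wijangco, arXiv:1211.7061.

\bibitem{chh} A.~Crivellin, U.~Haisch and A.~Hibbs, Phys.\ Rev.\ D {\bf 91}, 074028 (2015) [arXiv:1501.00907].

\bibitem{kpz} B.~J.~Kavanagh, P.~Panci and R.~Ziegler, JHEP {\bf 1904}, 089 (2019) [arXiv:1810.00033].

\bibitem{cms} CMS Collaboration, arXiv:2511.17310.

\bibitem{atlas} ATLAS Collaboration, JHEP {\bf 2102}, 226 (2021) [arXiv:2011.05259].

\bibitem{barducci} D.~Barducci, D.~Buttazzo, A.~Dondarini, R.~Franceschini, G.~Marino, F.~Mescia and P.~Panci, arXiv:2501.09073, Sec.~3.1.1 and Table~1.

\bibitem{busoni} G.~Busoni, A.~De Simone, E.~Morgante and A.~Riotto, Phys.\ Lett.\ B {\bf 728}, 412 (2014) [arXiv:1307.2253].

\bibitem{rwz} D.~Racco, A.~Wulzer and F.~Zwirner, JHEP {\bf 1505}, 009 (2015) [arXiv:1502.04701].

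\bibitem{contino} R.~Contino, K.~Max and R.~K.~Mishra, arXiv:2012.08537.

\bibitem{meiman} N.~N.~Meiman, Sov.\ Phys.\ JETP {\bf 17}, 830 (1963); S.~Okubo, Phys.\ Rev.\ D {\bf 3}, 2807 (1971).

\bibitem{caprini} I.~Caprini, Eur.\ Phys.\ J.\ C {\bf 13}, 471 (2000) [hep-ph/9907227].

\bibitem{abbas} G.~Abbas, B.~Ananthanarayan, I.~Caprini, I.~Sentitemsu Imsong and S.~Ramanan, arXiv:1004.4257.

\bibitem{zhou} Q.~Chen, Z.-H.~Wang and S.-Y.~Zhou, arXiv:2607.13141.

\bibitem{watson} K.~M.~Watson, Phys.\ Rev.\ {\bf 95}, 228 (1954); R.~Omn\`es, Nuovo Cim.\ {\bf 8}, 316 (1958).

\bibitem{duren} P.~L.~Duren, {\it Theory of $H^p$ Spaces} (Academic Press, New York, 1970).

\end{thebibliography}
\end{document}
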